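\documentclass[prd,12pt,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage[linktoc=page]{hyperref}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cV}{{\cal V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sch}{Sch}

\begin{document}
\title{Observable BMS Transformations and Their Quantum Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the whole BMS group, including Lorentz transformations, is generated by classical observables built from the Bondi news in a finite interval of retarded time. Their algebra closes exactly on the full radiative phase space. They act covariantly on a finite-time Goldstone mode and its conjugate memory, and they reproduce the Ashtekar--Streubel fluxes. This extends the sandwich construction of Bousso and Porrati and removes a factor-of-two mismatch from it.

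In the quantum theory, no finite-time operation on the radiation implements any nontrivial BMS transformation. A supertranslation can be implemented on multipoles $\ell\le L$, but every implementation costs an energy that grows at least as $L^2$. For unitaries of sandwich type we find the minimal energy in closed form.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The radiation that reaches null infinity in four dimensions carries a canonical action of the Bondi--van der Burg--Metzner--Sachs (BMS) group~\cite{BMS,Sachs}, which consists of Lorentz transformations and supertranslations. The generators are the Ashtekar--Streubel fluxes~\cite{AS}. Like the gravitational memory, they are integrals over all of retarded time. The Goldstone mode, introduced as the conjugate of the memory~\cite{Str13,HLMS}, is defined at infinite retarded time. Experiments have finite duration, so one would like to know how much of this structure they can access.

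Bousso and Porrati~\cite{BP} gave a partial answer. They placed the hard radiation between two shells of soft gravitons, and obtained the bracket of memory and Goldstone mode by integrating the news bracket over finite intervals. Their construction is classical and covers only supertranslations. It discards all radiation outside the hard region except a few soft modes, and it imposes a constraint on those. We will also see that the hard and soft parts of their generator act with a relative factor of two.

Later work has found obstacles. Andrade e Silva and Speziale~\cite{AeSS} classified the functions on the radiative phase space that have Hamiltonian flows. The infinite-time fluxes are among them and act correctly, but the Goldstone mode is not, and no functional of the news alone is conjugate to the infinite-time memory. Bousso, Chandrasekaran, Halpern and Wall~\cite{BCHW} showed that quantum fluctuations prevent a finite-time measurement of the Bondi mass. Chen, Penington, Satishchandran and Tabor~\cite{CPST} found that the Bondi mass fails to be an operator even after smearing in time, and regulated it at finite radius.

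These results concern particular quantities. They leave open whether {\em some} set of finite-time observables represents the BMS group. In ordinary quantum field theory the corresponding answer is yes: the split property supplies local generators that obey the symmetry algebra exactly~\cite{DL,BDL}. (See Ref.~\cite{CM} for an explicit example.)

\subsection*{Summary and Outline}

We answer this question for pure gravity at null infinity. The answer is yes classically and no in the Fock quantization, and we compute the energy cost that separates the two.

In Sec.~\ref{sec-obs} we define finite-time observables. We show that such an observable cannot both agree with the supertranslation flux and shift the shear correctly relative to its value before the experiment.

In Sec.~\ref{sec-bms} we avoid this conflict by measuring the shear against a reference inside the shells. We construct finite-time generators $Q_\xi$ for all BMS vector fields $\xi$ and derive $\{Q_\xi,Q_{\xi'}\}=Q_{[\xi,\xi']}$. No degree of freedom is discarded, no constraint is imposed, and the shells may have any thickness.

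In Sec.~\ref{sec-nogo} we show that these generators have no quantum counterpart. The argument excludes every finite-time operation on the radiation, so it does not depend on a choice of generator or of regulator.

In Sec.~\ref{sec-cost} we ask only for finite angular resolution. We bound the energy of any operation that implements a supertranslation, and we find the exact optimum among sandwich unitaries, Eq.~(\ref{eq-emin}). For a small supertranslation $f$, shells of thickness $d$, and a large multipole cutoff $L$, the optimum is
\begin{equation}
E_{\min}\simeq \frac{1}{8\pi G d}\int d^2\vartheta\, f D^2(D^2+2)f+\frac{\hbar L^2}{4\pi^2 d^3}\int d^2\vartheta\, f^2~.
\label{eq-intro}
\end{equation}
The first term pays for the soft waves. The second pays for displacing the interior of the sandwich relative to an exterior with which it is entangled.

\section{Finite-Time Observables}
\label{sec-obs}

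As in Ref.~\cite{BP}, an experimentalist named Bob controls emitters and test masses on a very large sphere. He is active only for $|u|\le T$, and he wishes to transform the radiation in the {\em core}, $|u|\le\tau<T$. Between the core and the {\em exterior}, $|u|\ge T$, lie an early and a late shell,
\begin{equation}
\cE=(-T,-\tau)~,\qquad \cL=(\tau,T)~,\qquad d\equiv T-\tau~.
\end{equation}
We work on ${\cal I}^+$; the discussion on ${\cal I}^-$ is the same.

\subsection{Radiative Phase Space}

The shear $C_{AB}(u,\vartheta)$ is a smooth, symmetric, traceless tensor on the unit sphere, and the news is $N_{AB}=\partial_uC_{AB}$. We suppress indices and write $(X,X')=\int d^2\vartheta\,X_{AB}X'^{AB}$ and $\|X\|^2=(X,X)$. The symplectic form is~\cite{AS}
\begin{equation}
\varpi(\delta_1,\delta_2)=\frac{1}{2\kappa}\int du\,\big[(\delta_1N,\delta_2C)-(\delta_2N,\delta_1C)\big]~,\qquad \kappa\equiv16\pi G~.
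\label{eq-symp}
\end{equation}
A BMS vector field $\xi=(f+\frac u2 D\!\cdot\! Y)\partial_u+Y$ is labeled by a function $f$ and a conformal Killing field $Y$ on the sphere. Its action and its flux are~\cite{AS,FN}
\begin{equation}
\delta_\xi C=\Big(f+\frac u2 D\!\cdot\! Y\Big)\partial_uC+J_YC+\cD f~,\qquad
\cF_\xi[C]=\frac{1}{2\kappa}\int du\,(N,\delta_\xi C)~,
\label{eq-flux}
\end{equation}
where $J_Y=\pounds_Y-\frac12D\!\cdot\! Y$ and $(\cD f)_{AB}=(-2D_AD_B+h_{AB}D^2)f$.

We will use some standard identities. The operator $J_Y$ is antisymmetric with respect to $(\,,)$, and for scalars $v$ and $f$,
\begin{equation}
[J_Y,J_{Y'}]=J_{[Y,Y']}~,\qquad [J_Y,v]=Y(v)~,\qquad J_Y\cD f=\cD(Y\triangleright f)~,
\label{eq-ids}
\end{equation}
where $Y\triangleright f=Y(f)-\frac12(D\!\cdot\! Y)f$. The Lie bracket $[\xi,\xi']$ has labels $Y\triangleright f'-Y'\triangleright f$ and $[Y,Y']$. Finally, $D^AD^B(\cD f)_{AB}=-D^2(D^2+2)f$.

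A {\em finite-time observable} is a functional $O$ of the news whose gradient $\delta O/\delta N(u)$ is smooth and vanishes in the exterior. If $\delta_2C$ has compact support, Eq.~(\ref{eq-symp}) equals $\kappa^{-1}\int du\,(\delta_1N,\delta_2C)$, with no boundary term. Hence $O$ has a Hamiltonian vector field, and
\begin{equation}
\{C(u),O\}=\kappa\,\frac{\delta O}{\delta N(u)}~,\qquad
\{O',O\}=\kappa\int du\,\Big(\frac{\delta O'}{\delta N},\partial_u\frac{\delta O}{\delta N}\Big)~.
\label{eq-bracket}
\end{equation}
Here $\{X,O\}$ denotes the change of $X$ under the flow of $O$. The flow leaves the exterior untouched. The boundary corrections of Ref.~\cite{AeSS} therefore vanish, and the boundary conditions at $u\to\pm\infty$ play no role.

\subsection{A Factor of Two}
\label{sec-two}

Suppose that a finite-time observable $O$ equals the supertranslation flux whenever the news is confined to the core:
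\begin{equation}
O=\cF_f=\frac{1}{2\kappa}\int du\,\big[(N,fN)+(N,\cD f)\big]~.
\end{equation}
This fixes its gradient in the core for such news. By Eq.~(\ref{eq-bracket}),
\begin{equation}
\{C(u),O\}=fN+\tfrac12\cD f\quad(|u|<\tau)~,\qquad \{C(u),O\}=0\quad(|u|\ge T)~.
\label{eq-half}
\end{equation}
Relative to the exterior, the core receives the full time shift but only half of the deformation in Eq.~(\ref{eq-flux}). This is the factor of two noticed in Ref.~\cite{HLMS}. At infinite time it is repaired by boundary terms~\cite{HLMS,AeSS}, which are not available to Bob.

The Goldstone mode of Ref.~\cite{BP} is the memory across the early shell, so it is subject to Eq.~(\ref{eq-half}). The news bracket used there is twice that in Eq.~(\ref{eq-bracket}). This gives the soft bracket its desired value, but the hard charge then generates $2f\partial_u$. No overall normalization corrects both.

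\section{The BMS Group in Finite Time}
\label{sec-bms}

Bob need not compare the core with the exterior. He can calibrate his test masses at times inside the shells. If the soft wave shifts the shear by $-\frac12\cD f$ at those times and by $+\frac12\cD f$ in the core, he sees the full deformation. We now combine this idea with two devices that confine the Lorentz transformations to finite time.

\subsection{Definitions}

Choose any times $\tau<u_1<u_2<u_3<u_4<u_5<T$.

\paragraph*{Soft variables.} Let $W(u)$ be smooth and even, with
\begin{equation}
W=\tfrac12\quad(|u|\le u_2)~,\qquad W=-\tfrac12\quad(u_3\le|u|\le u_4)~,\qquad W=0\quad(|u|\ge u_5)~.
\end{equation}
Let $w_{\rm in}$ and $w_{\rm ref}$ be smooth even functions of unit integral, supported in $u_1<|u|<u_2$ and in $u_3<|u|<u_4$ respectively. The calibrated shear, the Goldstone tensor, and the finite memory are
\begin{equation}
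\sigma(u)=C(u)-\int du'\,w_{\rm ref}\,C~,\qquad K=\int du\,w_{\rm in}\,\sigma~,\qquad M=2\int du\,W N~.
\end{equation}
All three depend only on the news in $|u|\le u_5$. In particular $K=\int du\,k\,N$ with $k'=w_{\rm ref}-w_{\rm in}$, where the smooth function $k$ vanishes for $|u|\le u_1$ and for $|u|\ge u_4$. The symmetric average over early and late times imitates the infinite-time definition in Refs.~\cite{CL,DNR}.

\paragraph*{A compressed clock.} Multiplying $\partial_u$ and $u\partial_u$ by a cutoff function would spoil their commutator. Instead we fit the whole time axis into a finite interval. Let $s:(-u_1,u_1)\to\mathbf R$ be an odd, increasing diffeomorphism with $s=u$ in the core and $s=\tau\exp\exp[\tau/(u_1-u)]$ near $u_1$. There
\begin{equation}
s/s'=\tau^{-1}(u_1-u)^2\,e^{-\tau/(u_1-u)}~.
\end{equation}
Both $s/s'$ and $1/s'$ vanish to all orders at $\pm u_1$, so they extend smoothly by zero. (Such flattening is familiar from the theory of interval diffeomorphisms~\cite{Tsuboi}.) Define
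\begin{equation}
v_\xi(u,\vartheta)=\frac{1}{s'}\Big(f+\frac s2D\!\cdot\! Y\Big)~.
\end{equation}
The vector field $v_\xi\partial_u+Y$ is just $\xi$ with $u$ replaced by $s$. Hence
\begin{equation}
v_\xi\partial_uv_{\xi'}-v_{\xi'}\partial_uv_\xi+Y(v_{\xi'})-Y'(v_\xi)=v_{[\xi,\xi']}~.
\label{eq-vv}
\end{equation}

\paragraph*{A smooth projector.} We must also switch off the angular action $J_Y$. A cutoff $\chi J_Y$ obeys the Lorentz algebra only if $\chi^2=\chi$, which no smooth cutoff function satisfies. But there are operators that do. For $x\ge0$ define
\begin{equation}
q(x)=\int_{-x}^xdu\,N~,\qquad p(x)=\frac{N(x)-N(-x)}{2\kappa}~,
\end{equation}
so that $N(\pm x)=\frac12q'(x)\pm\kappa p(x)$. These variables pair the two shells, and by Eq.~(\ref{eq-bracket}) they are canonically conjugate.

On $[u_5,T]$ write $\tilde x=u_5+T-x$. Let $\beta$ be smooth, equal to $1$ near $u_5$ and to $0$ near $T$, with $\beta(x)^2+\beta(\tilde x)^2=1$. Set
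\begin{equation}
(Pq)(x)=\begin{cases}q(x)~,&x\le u_5~,\\
\beta(x)\big[\beta(x)q(x)+\beta(\tilde x)q(\tilde x)\big]~,&u_5\le x\le T~,\\
0~,&x\ge T~.\end{cases}
\end{equation}
This is the folding operator of Coifman and Meyer~\cite{CoMe}. On each pair of values $q(x),q(\tilde x)$ it projects onto the unit vector with components $\beta(x),\beta(\tilde x)$. Thus $P^2=P=P^{\rm T}$. It preserves smoothness and commutes with $J_Y$.

\paragraph*{Generators.} We define
\begin{equation}
Q_\xi=\cH[v_\xi]+S[f]+R[Y]~,
\label{eq-q}
\end{equation}
\begin{equation}
\cH[v]=\frac1{2\kappa}\int du\,(N,vN)~,\quad
S[f]=\frac{1}{2\kappa}(\cD f,M)~,\quad
R[Y]=\int_0^\infty\! dx\,(p,J_YPq)~.
\end{equation}

\medskip\noindent{\bf Result 1.} {\em The $Q_\xi$, and the smooth angular smearings of $K$ and $M$, are finite-time observables with the following properties. The first three hold for arbitrary smooth news.
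\begin{enumerate}
\item[(a)] In the core, $\{\sigma,Q_\xi\}=\delta_\xi\sigma$. The flows integrate to an action of the connected BMS group that is trivial in the exterior.
\item[(b)] $K$ and $M$ commute with the news in the core and with $\cH[v_\xi]$, and
\begin{equation}
\begin{gathered}
\{K,M\}=2\kappa\,\mathbf 1~,\qquad\{K,K\}=\{M,M\}=0~,\\
\{K,Q_\xi\}=J_YK+\cD f~,\qquad\{M,Q_\xi\}=J_YM~.
\end{gathered}
\label{eq-soft}
\end{equation}
\item[(c)] $\{Q_\xi,Q_{\xi'}\}=Q_{[\xi,\xi']}$.
\item[(d)] Every shear history $C_h$ with news confined to the core is the calibrated core shear of a soft sandwich, and on this sandwich $Q_\xi=\cF_\xi[C_h]$.
\end{enumerate}}

\subsection{Derivation of the Flows}

By Eq.~(\ref{eq-bracket}), the first two terms of $Q_\xi$ generate
\begin{equation}
\{C,\cH[v]\}=vN~,\qquad \{C,S[f]\}=W\,\cD f~.
\label{eq-hsflow}
\end{equation}
The gradient of the third term is
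\begin{equation}
\frac{\delta R[Y]}{\delta N(u)}=\frac{\sgn u}{2\kappa}\,J_Y(Pq)(|u|)-\int_{|u|}^\infty dx\,J_YPp~.
\end{equation}
It vanishes in the exterior. It is smooth at $u=0$, because $q$ and $p$ extend to smooth odd functions and $P=1$ there. The resulting flow is
\begin{equation}
\{q,R[Y]\}=J_YPq~,\qquad\{p,R[Y]\}=J_YPp~.
\label{eq-rflow}
\end{equation}
In particular $\{N,R[Y]\}=J_YN$ on a neighborhood of $|u|\le u_5$. Now $\sigma$, $K$ and $M$ are integrals of the news over this region with angle-independent weights. Therefore $R[Y]$ acts on each of them as $J_Y$.

The reference value $\int w_{\rm ref}C$ is unchanged by $\cH[v_\xi]$, and $S[f]$ shifts it by $-\frac12\cD f$. Adding the three contributions, we find
\begin{equation}
\{\sigma,Q_\xi\}=v_\xi\partial_u\sigma+J_Y\sigma+\big(W+\tfrac12\big)\cD f~,\qquad|u|\le u_5~.
\label{eq-sigmaflow}
\end{equation}
In the core this is Eq.~(\ref{eq-flux}), with the correct inhomogeneous term.

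Equation~(\ref{eq-sigmaflow}) is a linear transport equation along a smooth, complete vector field, so its flow exists for all parameter values and preserves smoothness. It can be integrated explicitly. Let $U_\Lambda$ be the Lorentz representation generated by $J_Y$. For $|u|<u_1$ the flow is the usual BMS action, in the coordinate $s$. For $u_1\le|u|\le u_5$ it is $\sigma\to U_\Lambda\sigma+(W+\frac12)\cD f$. For $x\ge u_5$, Eq.~(\ref{eq-rflow}) multiplies $q$ and $p$ by $1-P+PU_\Lambda$; this joins smoothly, since $P=1$ near $u_5$. All three are group actions: the second by Eq.~(\ref{eq-ids}), and the third because $P^2=P$. This proves (a).

Averaging Eq.~(\ref{eq-sigmaflow}) against $w_{\rm in}$ gives $\{K,Q_\xi\}$. For a fixed tensor $B$, the observable $(B,M)$ generates $\delta C=2\kappa WB$. This changes $K$ by $2\kappa B$, and it does not change $M$, since $\int WW'=0$. Similarly $\{K,K\}=0$, since $\int kk'=0$. Both $W$ and $k$ are constant for $|u|\le u_1$, so $M$ and $K$ commute with the news there, and hence with $\cH[v_\xi]$. This proves (b).

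To compare with Refs.~\cite{HLMS,BP}, define the scalars
\begin{equation}
{\cal N}=-D^AD^BM_{AB}~,\qquad {\cal C}=-\frac{1}{D^2(D^2+2)}D^AD^BK_{AB}~,
\end{equation}
which contain only harmonics with $\ell\ge2$. Then $S[f]=\frac1{16\pi G}\int d^2\vartheta\,f{\cal N}$, and on these harmonics Eq.~(\ref{eq-soft}) gives $\{{\cal C}(\vartheta),{\cal N}(\vartheta')\}=16\pi G\,\delta^2(\vartheta-\vartheta')$. This is the bracket of those references, up to the overall sign convention. It now holds together with a correctly normalized hard charge.

\subsection{Derivation of the Algebra}

Equation~(\ref{eq-bracket}) and an integration by parts give
\begin{equation}
\{\cH[v],\cH[\hat v]\}=\frac1\kappa\int du\,\big(vN,\partial_u(\hat vN)\big)=\cH[v\partial_u\hat v-\hat v\partial_uv]~.
\end{equation}
By (b), $S[f]$ commutes with $S[f']$ and with $\cH[v_{\xi'}]$. The remaining brackets are variations under the flow of $R$. Using the antisymmetry of $J_Y$ and Eq.~(\ref{eq-ids}), we obtain
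\begin{align}
\{\cH[v_\xi],R[Y']\}&=\frac1\kappa\int du\,(N,v_\xi J_{Y'}N)=-\cH[Y'(v_\xi)]~,\\
\{S[f],R[Y']\}&=\frac1{2\kappa}(\cD f,J_{Y'}M)=-S[Y'\triangleright f]~,\\
\{R[Y],R[Y']\}&=\int_0^\infty\! dx\,\big[(J_{Y'}Pp,J_YPq)+(p,J_YJ_{Y'}P^2q)\big]=R\big[[Y,Y']\big]~.
\end{align}
The last line uses $P^2=P=P^{\rm T}$. In $\{Q_\xi,Q_{\xi'}\}$, the $\cH$ terms add up to $\cH[v_{[\xi,\xi']}]$ by Eq.~(\ref{eq-vv}). The $S$ terms add up to $S[Y\triangleright f'-Y'\triangleright f]$. This proves (c).

\subsection{Relation to the Fluxes}

Write $C_h=\hat C+K_0$, where $K_0$ is constant in time and $\hat C(\pm\infty)=\pm\frac12\Delta C$. The tensor $K_0$ encodes the Bondi frame. We associate to $C_h$ the sandwich with news
\begin{equation}
N=N_h+W'K_0~,\qquad N_h=\partial_uC_h~.
\end{equation}
Its shear is $\hat C+WK_0$, up to a constant. Hence $\sigma=C_h$ for $|u|\le u_2$, and $K=K_0$ and $M=\Delta C$. It follows that $\cH[v_\xi]+S[f]$ reproduces the first and last terms of $\delta_\xi C$ in the flux (\ref{eq-flux}).

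For the middle term, let $q_h,p_h$ be built from $N_h$. The odd part of $\hat C$ is $\frac12q_h$. The even part has derivative $\kappa p_h$ and vanishes at infinity. Dropping odd integrands and integrating once by parts gives
\begin{equation}
\frac1{2\kappa}\int du\,(N_h,J_Y\hat C)=\int_0^\infty dx\,(p_h,J_Yq_h)~.
\label{eq-parity}
\end{equation}
For the sandwich, $q=q_h$ and $p=p_h+W'K_0/\kappa$. The projector drops out of $R$, because $p$ vanishes for $x\ge u_5$. On the support of $W'$ we have $q=\Delta C$, and $\int_0^\infty W'=-\frac12$. Therefore
\begin{equation}
R[Y]=\int_0^\infty dx\,(p_h,J_Yq_h)+\frac1{2\kappa}(\Delta C,J_YK_0)=\frac1{2\kappa}\int du\,(N_h,J_YC_h)~.
\end{equation}
This proves (d).

\subsection{Remarks}

First, the news from a real scattering process has tails. Suppose that $N$ and its angular derivatives are $O(|u|^{-1-\epsilon})$, and scale all profiles in proportion to $\tau$. Equation~(\ref{eq-parity}) still holds for such news. The integrands of $Q_\xi$ and $\cF_\xi[\hat C]$ then differ only outside the core, where $q$ and $Pq$ are bounded and $v_\xi=O(\tau)$. Hence
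\begin{equation}
Q_\xi=\cF_\xi[\hat C]+O(\tau^{-\epsilon})~.
\end{equation}
Any conservation law obeyed by these fluxes is thus inherited by the $Q_\xi$, up to this error. We do not derive the matching conditions~\cite{Str13} on which such laws rest.

Second, there is no conflict with Ref.~\cite{AeSS}. Our $K$ is conjugate to the finite memory $M$. It commutes with the infinite-time memory, as every finite-time observable does.

\section{A Quantum Obstruction}
\label{sec-nogo}

The projector $P$ splits phase space into two factors, one containing the core and the other containing the exterior. It is a classical version of the split property. But null infinity carries infinitely many identical chiral fields, one for each tensor harmonic. Infinite multiplicity is a known source of divergent fluctuations on null surfaces~\cite{Wall} and of failures of the split property~\cite{DL}. We now show that it excludes every finite-time implementation of a BMS transformation.

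\subsection{Definitions}

We use the Fock quantization of the news~\cite{Ash81}, with BMS-invariant vacuum $\Omega$. Let $j=N/\sqrt{\hbar\kappa}$ and $j[F]=\int du\,(F,j)$. The components $j_k$ along real orthonormal tensors $e_k$ are independent chiral currents:
\begin{equation}
\langle j_k(u)j_{k'}(u')\rangle=-\frac{\delta_{kk'}}{2\pi(u-u'-i0)^2}~.
\label{eq-2pt}
\end{equation}
A BMS element $g$ maps $j[F]$ to $j[gF]$. For a supertranslation, $(gF)(u,\vartheta)=F(u-f,\vartheta)$.

Let ${\cal A}$ be the von Neumann algebra generated by the $e^{ij[F]}$ with $F$ supported in $|u|\le T$. A {\em finite-time operation} is a map
\begin{equation}
\Phi(X)=\sum_iA_i^\dagger XA_i~,\qquad A_i\in{\cal A}~,\qquad\sum_iA_i^\dagger A_i=1~.
\end{equation}
This allows Bob to couple the radiation to an apparatus, to measure it, and to act on the outcome.

\medskip\noindent{\bf Result 2.} {\em Let $g\ne1$ belong to the connected BMS group, and let $0<\tau<T<\infty$. There are test tensors $F_n$ supported in the core, and a number $\eta>0$, such that every finite-time operation obeys}
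\begin{equation}
\liminf_{n\to\infty}\big\|\big(\Phi(e^{ij[F_n]})-e^{ij[gF_n]}\big)\Omega\big\|\ge\eta~.
\label{eq-nogo}
\end{equation}

\subsection{Derivation}

Choose nonzero bump functions $\phi_1,\phi_2\ge0$. Let $\phi_1$ lie in the core, and let $\phi_2$ lie later than $T$ and later than the images of the core under $g^{\pm1}$. For a unit tensor $e$, let $\cV(a)$ be the vacuum variance of $j[\phi_1(\cdot-a)e+\phi_2e]$. As long as the shifted bump precedes $\phi_2$, Eq.~(\ref{eq-2pt}) gives
\begin{equation}
\cV(a)=\cV_\infty-\frac1\pi\int du\,du'\,\frac{\phi_1(u)\phi_2(u')}{(u'-u-a)^2}~,
\label{eq-var}
\end{equation}
where $\cV_\infty$ is the sum of the two separate variances. Note that $\cV<\cV_\infty$ and $\cV'<0$.

Let $e_n$ be an infinite orthonormal sequence of smooth tensors supported in a small cap of the sphere, to be chosen below. Set $F_n=\phi_1e_n$ and $G_n=\phi_2e_n$. The one-particle vectors $j[F_n+G_n]\Omega$ are mutually orthogonal with squared norm $\cV(0)$, so their overlaps with any fixed vector tend to zero. By the Weyl relations, $e^{ij[F_n+G_n]}\to e^{-\cV(0)/2}\,\mathbf 1$ between any two coherent states. These operators are uniformly bounded, and coherent states span a dense subspace. Hence the same limit holds for the expectation value in any density matrix.

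The exterior operator $e^{ij[G_n]}$ commutes with all $A_i$, and $\sum_iA_i|\Omega\rangle\langle\Omega|A_i^\dagger$ is a density matrix. Therefore
\begin{equation}
\big\langle e^{ij[G_n]}\,\Phi(e^{ij[F_n]})\big\rangle=\big\langle\Phi(e^{ij[F_n+G_n]})\big\rangle\to e^{-\cV(0)/2}~,
\label{eq-actual}
\end{equation}
whatever Bob does. The transformation $g$ would instead give
\begin{equation}
\big\langle e^{ij[G_n]}e^{ij[gF_n]}\big\rangle=e^{-\cV_n/2}~,
\label{eq-ideal}
\end{equation}
where $\cV_n$ is the vacuum variance of $j[gF_n+G_n]$.

If $g$ has a nontrivial Lorentz part, choose a cap disjoint from its image. Then $j[gF_n]$ and $j[G_n]$ are uncorrelated, and $\cV_n=\cV_\infty$. Otherwise $g$ is a supertranslation; choose a closed cap on which $f$ does not vanish. Then $\cV_n=\int d^2\vartheta\,|e_n|^2\,\cV(f(\vartheta))$. In both cases $\cV_n$ is bounded, and it stays a fixed distance from $\cV(0)$. By the Schwarz inequality, the norm in Eq.~(\ref{eq-nogo}) is at least the absolute difference of the left sides of Eqs.~(\ref{eq-actual}) and (\ref{eq-ideal}). This proves Result 2.

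The soft variables are not responsible. Once smeared in angle, $K$ and $M$ are ordinary field operators with canonical commutators. The obstruction is present even for a time translation, which has no soft part. It arises because infinitely many modes would have to change their correlation with the exterior by a finite amount.

\section{The Energy Cost of a Supertranslation}
\label{sec-cost}

Bob can evade Result 2 by acting on finitely many multipoles. We now determine how much energy this requires.

\subsection{Definitions}

Let $f$ contain only harmonics with $\ell\le\ell_0$, and assume
\begin{equation}
\max|f|\le d/2~,\qquad d\le\tau~.
\label{eq-range}
\end{equation}
Let $\Pi_L$ project onto the $n_L=2(L-1)(L+3)$ real tensor harmonics with $2\le\ell\le L$, where $L\ge\ell_0$. On these modes the hard flux is $\frac1{2\kappa}\int du\,(N,f_LN)$, with the symmetric matrix $f_L=\Pi_Lf\Pi_L$. Let $a_k$ and $e_k$ be its eigenvalues and eigenvectors, so that $|a_k|\le d/2$, and let $B_k=(e_k,\cD f)$. The supertranslation of the core relative to the exterior, at resolution $L$, is
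\begin{equation}
C_k(u)\to C_k(u+a_k)+B_k\quad(|u|\le\tau)~,\qquad C_k(u)\to C_k(u)\quad(|u|\ge T)~.
\label{eq-target}
\end{equation}
As $L\to\infty$, $f_L\to f$ strongly, so Eq.~(\ref{eq-target}) approaches the true supertranslation on any fixed smeared field.

We say that $\Phi$ {\em implements} Eq.~(\ref{eq-target}) if it acts in this way on every $e^{ij[F]}$ for which $F=\Pi_LF$ has compact support and is constant on each shell. These observables involve only the shear in the core and in the exterior. The {\em cost} $E$ of $\Phi$ is the energy of the radiation after $\Phi$ acts on the vacuum.

Each mode has a stress tensor $\Theta_k=\frac12:\!j_k^2\!:$ with unit central charge, and the energy is $\hbar\sum_k\int du\,\Theta_k$. We will use three standard facts about the chiral current~\cite{Segal,GW,BSM,BGL,FH}.
\begin{enumerate}
\item[(i)] A smooth diffeomorphism $\rho$ that is trivial outside an interval is implemented by a unitary $U_\rho$ in the algebra of that interval. These unitaries form a projective representation, and
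\begin{equation}
U_\rho^\dagger\, j(u)\,U_\rho=\rho'\,j(\rho(u))~,\qquad
U_\rho^\dagger\,\Theta(u)\,U_\rho=\rho'^2\,\Theta(\rho(u))-\frac{\Sch\rho}{24\pi}~.
\label{eq-schw}
\end{equation}
Here $\Sch\rho=\gamma'-\frac12\gamma^2$ with $\gamma=\rho''/\rho'$. Both $U_\rho$ and $e^{ij[F]}$ preserve the {\em smooth vectors}, i.e., the common domain of all powers of the conformal Hamiltonian.
\item[(ii)] If $m(y)\ge0$ is a polynomial of degree at most two, then $\int dy\,m\,\Theta\ge0$.
\item[(iii)] The vacuum modular operator of the interval $|y|<r$ is $\exp(-\int dy\,m\,\Theta)$, with $m=\pi(r^2-y^2)/r$.
\end{enumerate}

Call a set of smooth diffeomorphisms $\rho=(\rho_k)$ {\em admissible} if $\rho_k=u+a_k$ in the core and $\rho_k=u$ in the exterior. Let $U_\rho$ be the product of their unitaries. Let $Z_0$ be the Weyl operator that adds $w(u)\cD f$ to the shear, where $w$ is smooth and equals $1$ in the core and $0$ in the exterior. Then $Z_0U_\rho$ implements Eq.~(\ref{eq-target}). So does
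\begin{equation}
U=V_\cE V_\cL\,Z_0U_\rho~,
\label{eq-sandwich}
\end{equation}
where $V_\cE$ and $V_\cL$ are any unitaries built from the modes $\ell\le L$ in the early and late shell. We call $U$ a {\em sandwich unitary} if $V_\cE$, $V_\cL$ and their inverses preserve smooth vectors. They need not be Gaussian, and they may mix the modes.

\medskip\noindent{\bf Result 3.} {\em Assume Eq.~(\ref{eq-range}). Every finite-time operation that implements Eq.~(\ref{eq-target}) has cost
\begin{equation}
E\ge\frac{\|\cD f\|^2}{16\pi Gd}+c_0\,\frac{\hbar}{d^3}\tr f_L^2~,
\label{eq-lower}
\end{equation}
where $c_0>0$ is a numerical constant. The infimum of the cost over sandwich unitaries is
\begin{equation}
E_{\min}=\frac{\|\cD f\|^2}{16\pi Gd}+\frac{\hbar}{12\pi d}\sum_k\big[\varepsilon(a_k/d)+\varepsilon(-a_k/d)\big]~,
\label{eq-emin}
\end{equation}
where
\begin{equation}
\varepsilon(x)=z^2-2z\tanh\frac z2~,\qquad\frac{\sinh z}{z}=1+x~.
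\label{eq-eps}
\end{equation}
Here $z$ is real for $x\ge0$, and imaginary with $|z|<\pi$ for $x<0$.}

\subsection{A Bound for All Operations}

We may assume $E<\infty$. Expand $j_k=\int_0^\infty d\omega\sqrt{\omega/2\pi}\,(b_{k\omega}e^{-i\omega u}+{\rm h.c.})$, and let $\tilde b=b-\langle b\rangle$, with expectation values taken in the final state. Modes with $\ell>L$ carry nonnegative energy, so
\begin{equation}
E\ge\frac1{2\kappa}\sum_k\int du\,\langle N_k\rangle^2+\sum_kE_k~,\qquad E_k=\hbar\int d\omega\,\omega\,\langle\tilde b^\dagger_{k\omega}\tilde b_{k\omega}\rangle~.
\label{eq-split}
\end{equation}
By Eq.~(\ref{eq-target}), $\langle N_k\rangle$ integrates to $B_k$ over $\cE$ and to $-B_k$ over $\cL$. By the Schwarz inequality, the first term is at least $\sum_kB_k^2/(\kappa d)=\|\cD f\|^2/(16\pi Gd)$.

To bound $E_k$, let $\phi_1$ and $\phi_2$ be a fixed bump function rescaled to the intervals $(\tau-d,\tau)$ and $(T,T+d)$. Let $\phi=\phi_1+\phi_2$ and $X=j[\phi e_k]$. By Eq.~(\ref{eq-target}), $X$ has mean zero and variance $\cV(a_k)$ in the final state. Write $X=\tilde b+\tilde b^\dagger$, where $\tilde b$ is linear in the $\tilde b_{k\omega}$ and $[\tilde b,\tilde b^\dagger]=\cV(0)$. Then $X^2-\cV(0)=X\tilde b+\tilde b^\dagger X$. Two more uses of the Schwarz inequality, in the state and in the frequency integral, give
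\begin{equation}
[\cV(a_k)-\cV(0)]^2\le4\cV(a_k)\,\langle\tilde b^\dagger\tilde b\rangle\le2\cV_\infty\,\frac{E_k}{\hbar}\int du\,\phi^2~.
\end{equation}
By scale invariance, $\cV_\infty$ is a pure number and $\cV$ is a fixed function of $a/d$. By Eq.~(\ref{eq-var}), its derivative is bounded away from zero for $|a|\le d/2$. Since $\int\phi^2\propto d$, we obtain $E_k\ge c_0\hbar a_k^2/d^3$. Summing over $k$ proves Eq.~(\ref{eq-lower}).

\subsection{The Optimal Sandwich}

We will change the time coordinate so that the energy in a shell becomes a M\"obius generator, as in the derivation of quantum energy inequalities~\cite{Fla97,FH}. Then we will use the passivity of equilibrium states~\cite{PW}. (See Refs.~\cite{Pan,BW} for other energy estimates based on such changes of coordinate.)

\paragraph*{The optimal profile.} Consider the early shell; for the late shell, replace $a_k$ by $-a_k$. An admissible $\rho_k$ maps $\cE$ onto an interval $\cE_k$ of length $2r_k=d+a_k$. Measure $u$ from the center of $\cE$ and $y$ from the center of $\cE_k$. With $z_k$ given by Eq.~(\ref{eq-eps}) at $x=a_k/d$, define
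\begin{equation}
\rho^*_k(u)=r_k\,\frac{\tanh(z_ku/d)}{\tanh(z_k/2)}~,\qquad
h_k(y)=\cosh^2\frac{z_k}2-\frac{y^2}{r_k^2}\sinh^2\frac{z_k}2~.
\end{equation}
These functions are real, and $z_k=0$ is understood as a limit. Using $r_k=d\sinh z_k/(2z_k)$, one checks that
\begin{equation}
\rho_k^{*\prime}=h_k(\rho^*_k)>0~,\qquad\rho^*_k(\pm d/2)=\pm r_k~,\qquad\rho_k^{*\prime}(\pm d/2)=1~.
\label{eq-ode}
\end{equation}
Moreover $\gamma_k^*=-(2z_k/d)\tanh(z_ku/d)$, so that
\begin{equation}
\frac1{48\pi}\int_\cE du\,\gamma_k^{*2}=\frac{\varepsilon(a_k/d)}{12\pi d}~.
\label{eq-estar}
\end{equation}
The function $\rho_k^*$ has the endpoint values and slopes of an admissible map. It is therefore a limit of admissible maps in the Sobolev space $H^2(\cE)$, and hence also in $C^1$.

By Eq.~(\ref{eq-schw}), the cost of $Z_0U_\rho$ is
\begin{equation}
\frac{\|\cD f\|^2}{2\kappa}\int du\,w'^2+\frac{\hbar}{48\pi}\sum_k\int du\,\gamma_k^2~.
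\end{equation}
This tends to Eq.~(\ref{eq-emin}) as $\rho\to\rho^*$ and as $w$ approaches a linear ramp in each shell. It remains to show that no sandwich unitary does better.

\paragraph*{Passivity.} Let $V$ be a unitary in the algebra generated by all the $j_k$, each restricted to its own interval $\cE_k$, and let $V\Omega$ be smooth. We claim that
\begin{equation}
\sum_k\int dy\,h_k\,\langle\Theta_k\rangle_{V\Omega}\ge0~.
\label{eq-passive}
\end{equation}
By (iii), the modular operator of this algebra is $e^{-{\cal K}}$, where ${\cal K}=\sum_k\int m_k\Theta_k$ and $m_k=\pi(r_k^2-y^2)/r_k$. By its definition, $\|e^{-{\cal K}/2}V\Omega\|=\|V^\dagger\Omega\|=1$. Jensen's inequality then gives $\langle{\cal K}\rangle_{V\Omega}\ge0$.

By (ii), it now suffices to find $\lambda\ge0$ such that $h_k-\lambda m_k\ge0$ on the whole line. The same $\lambda$ must work for all $k$, because $V$ may mix the modes. We have
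\begin{equation}
h_k-\lambda m_k=\Big(\cosh^2\frac{z_k}2-\pi\lambda r_k\Big)+\Big(\pi\lambda r_k-\sinh^2\frac{z_k}2\Big)\frac{y^2}{r_k^2}~,
\end{equation}
which is nonnegative precisely when
\begin{equation}
z_k\tanh\frac{z_k}2\le\pi\lambda d\le z_k\coth\frac{z_k}2~.
\label{eq-window}
\end{equation}
If $0\le a_k\le d/2$, then $\sinh z/z\ge1+z^2/6$ implies $|z_k|\le\sqrt3$. The left side is then below $1.22$, and the right side is at least $2$. If $-d/2\le a_k<0$, then $z_k$ is imaginary, and $|z_k|<2$ because $\sin 2<1$. The left side is then negative, and the right side exceeds $2\cot1>1.28$. Thus $\pi\lambda d=5/4$ satisfies Eq.~(\ref{eq-window}) for every mode, which proves Eq.~(\ref{eq-passive}).

\paragraph*{The lower bound.} Let $U$ be a sandwich unitary. The mean news of $U\Omega$ is smooth, is supported in the shells, and integrates to zero. Let $Z$ be the Weyl operator that creates this news, and let $\Psi=Z^\dagger U\Omega$. We have already bounded the first term of Eq.~(\ref{eq-split}). The second term is $\hbar\sum_k\int du\,t_k$, where $t_k(u)=\langle\Theta_k(u)\rangle_\Psi$ is smooth and vanishes outside the shells.

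Conjugation by $Z$ preserves each shell algebra, and $Z^\dagger Z_0$ is a product of Weyl operators in the two shells. Also, any two admissible maps differ by diffeomorphisms of the two shells. Hence for {\em every} admissible $\rho$, and not only the one in Eq.~(\ref{eq-sandwich}), we can write
\begin{equation}
\Psi=U_\rho\,V\,V'\,\Omega~.
\end{equation}
Here $V$ is a unitary of the kind considered in Eq.~(\ref{eq-passive}), and $V'$ is its analogue for the late shell. The operator $V'$ commutes with $V$ and with $\Theta_k$ on $\cE_k$. For $u\in\cE$, Eq.~(\ref{eq-schw}) therefore gives
\begin{equation}
t_k(u)+\frac{\Sch\rho_k}{24\pi}=\rho_k'^2\,\langle\Theta_k(\rho_k(u))\rangle_{V\Omega}~.
\end{equation}
Multiply by $g_k=h_k(\rho_k)/\rho_k'$, integrate over $\cE$, and sum over $k$. The right side becomes the expression in Eq.~(\ref{eq-passive}), since $\langle\Theta_k\rangle_{V\Omega}$ vanishes outside $\cE_k$. On the left we integrate by parts, using $\gamma_k=0$ at the endpoints. The result is
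\begin{equation}
\sum_k\int_\cE du\,g_kt_k\ge\frac1{24\pi}\sum_k\int_\cE du\,\Big(g_k'\gamma_k+\frac12g_k\gamma_k^2\Big)~.
\end{equation}
The $t_k$ do not depend on $\rho$, so we may let $\rho\to\rho^*$ in $H^2$. Then $\gamma_k\to\gamma_k^*$ in $L^2$. By Eq.~(\ref{eq-ode}), $g_k\to1$ uniformly and $g_k'\to0$ in $L^2$. With Eq.~(\ref{eq-estar}), we find
\begin{equation}
\sum_k\int_\cE du\,t_k\ge\frac{1}{12\pi d}\sum_k\varepsilon(a_k/d)~.
\end{equation}
Adding the late shell and the classical term proves Eq.~(\ref{eq-emin}).

\subsection{Remarks}

First, we extract the dependence on $L$. Multiplication by $f$ raises $\ell$ by at most $\ell_0$, so
\begin{equation}
\tr(\Pi_{L-\ell_0}f^2)\le\tr f_L^2\le\tr(\Pi_Lf^2)~.
\end{equation}
Rotation invariance gives $\tr(\Pi_Lf^2)=\frac{n_L}{4\pi}\int d^2\vartheta\,f^2$. Hence
\begin{equation}
\tr f_L^2=\frac{L^2}{2\pi}\int d^2\vartheta\,f^2+O(L)~.
\end{equation}
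Equation~(\ref{eq-intro}) now follows from $\varepsilon(x)=3x^2+O(x^3)$ and $\|\cD f\|^2=2\int d^2\vartheta\,fD^2(D^2+2)f$.

Second, $\varepsilon(x)/x^2$ is bounded for $|x|\le\frac12$. Equation~(\ref{eq-emin}) thus shows that the general bound (\ref{eq-lower}) has the optimal dependence on $f$, $d$ and $L$, and that its classical term is exact. We have not determined the best value of $c_0$. Operations that use an apparatus, or that couple the two shells to each other, might lower the quantum term of Eq.~(\ref{eq-emin}), but only by a bounded factor.

Finally, Results 2 and 3 concern operations on the radiative data in the Fock representation. We have not considered the larger algebras obtained by adding a regulated Bondi mass~\cite{CPST} or infinite-time Goldstone probes~\cite{AeS}.

\end{document}
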